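\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\newcommand{\fdem}{\hfill $\square$}
\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\numberwithin{equation}{section}

\title{A short construction of nonlocal bistable travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alfaro, Coville and Raoul on the existence of a travelling wave for a bistable equation with nonlocal competition. After a suitable truncation, Schauder's theorem provides approximate waves that cross the intermediate equilibrium once. A single differential inequality then bounds their speeds, shows that their limit is not constant, and keeps it away from the intermediate equilibrium behind the front. The kernel need not be smooth or bounded.
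\end{abstract}

\section{Introduction}

Let $0<\theta<1$. This note deals with the equation
\begin{equation}\label{edp}
\partial_t u=\partial_{xx}u+u(u-\theta)(1-\phi*u)\quad\text{ in }(0,\infty)\times\R,
\end{equation}
where $\phi*u(x):=\int_\R\phi(y)u(x-y)\,dy$. The kernel $\phi\in L^1(\R)$ is nonnegative, has integral $1$, and is positive at the origin in the weak sense that
\begin{equation}\label{noyau}
\int_{-r}^0\phi>2r^2\quad\text{ and }\quad\int_0^r\phi>2r^2\quad\text{ for some } r>0.
\end{equation}
This holds for all small $r$ if $\phi(0)>0$ and $\phi$ is continuous at $0$, or merely has a Lebesgue point there. We seek a solution $U(x-c^*t)$ that vanishes at $+\infty$ and stays above and away from $\theta$ at $-\infty$.

\medskip

When $\phi$ is the Dirac mass, such fronts are classical \cite{FM}. The nonlocal term destroys the comparison principle and may destabilize the state $1$. For the Fisher-KPP nonlinearity $u(1-\phi*u)$, waves were constructed by Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR}, who combined the Leray-Schauder degree with an approximation on bounded intervals going back to \cite{BNS}. Schauder's theorem also applies in that case, where the speed can be prescribed \cite{HKNT}. For \eqref{edp} the speed is an unknown, and the approximations might collapse onto the constant $\theta$. These difficulties were overcome by Alfaro, Coville and Raoul \cite{ACR}. Later constructions for the nonlinearity $u^2(1-\phi*u)-du$ \cite{LLC,HCY} and for a delayed bistable equation \cite{ADG} also rely on the degree.

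Our purpose is to give a simpler proof of the main result of \cite{ACR}, which reads as follows.

\begin{theo}[Existence of a bistable wave]\label{th:tw}
There are $c^*\in\R$ and a bounded positive function $U\in C^2(\R)$ satisfying
\begin{equation}\label{tw}
-U''-c^*U'=U(U-\theta)(1-\phi*U)\quad\text{ on }\R,
\end{equation}
with the following properties, for some $\ep>0$ and $\bar x>0$:
\begin{equation}\label{limites}
U\geq\theta+\ep\ \text{ on }(-\infty,-1/\ep),\qquad U'<0\ \text{ on }[\bar x,+\infty),\qquad \lim_{x\to+\infty}U(x)=0.
\end{equation}
\end{theo}

In \cite{ACR} the kernel is bounded and $\phi(0)>0$. The proof there uses this positivity through the inequality $\phi(z)\geq\phi(0)-\|\phi'\|_{L^\infty(-1,1)}z$ for small $z>0$, and its analogue for $z<0$, so \eqref{noyau} is a weaker requirement. Some link between $\phi(0)$ and the nearby values of $\phi$ is unavoidable: if $\phi(0)>0$ is read as a condition at a single point, the conclusion can fail (Proposition \ref{prop:shift}).

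\medskip

The proof differs from that of \cite{ACR} in two respects. First, we truncate the unknown differently on the two sides of the origin. The maximum principle then forces $u-\theta$ to have the right sign on each side, so one application of Schauder's theorem suffices. In \cite[Proposition 3.1]{ACR} and in \cite{ADG}, this sign property is obtained by following a homotopy. Second, we regard $u-\theta$ as a damped oscillator and estimate a one-sided version of its energy (Lemma \ref{lem:key}). This estimate is uniform in the speed. It replaces the separate upper and lower bounds on the speed, the sliding sub-solutions and the Harnack inequality used in \cite{ACR}.

Several ingredients are borrowed. The normalized problem in a box comes from \cite{BNS,BNPR,ACR}. The $L^\infty$ bound is the argument of \cite{BNPR} and \cite[Lemma 2.1]{ACR}, and the remark that slopes are small when the speed is large also appears in these two papers. Truncations are standard (see \cite{LLC} in this context), as is the projection by which we select the speed. Apart from elementary facts on linear ordinary differential equations and compactness, we only use Schauder's theorem \cite[Corollary 11.2]{GT}: \emph{a continuous map from a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.}

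\medskip

Section \ref{s:box} solves the problem in a box. Section \ref{s:nontrivial} contains the energy estimate and the passage to the whole line, and Section \ref{s:infini} completes the proof of Theorem \ref{th:tw}. Section \ref{s:shift}, which is independent of that proof, gives the counterexample mentioned above.

\section{A solution $u$ in a box}\label{s:box}

Put $M:=r^{-2}$. Adding the two inequalities in \eqref{noyau} shows that $M>4$.

\begin{prop}[A solution in the box, with signs]\label{prop:box}
For every $a>0$ there are $c\in\R$ and $u\in C^2([-a,a])$, extended by $1$ on $(-\infty,-a)$ and by $0$ on $(a,\infty)$, such that
\begin{equation}\label{box}
\begin{cases}
-u''-cu'=u(u-\theta)(1-\phi*u)\quad\text{ in }(-a,a),\\
u(-a)=1,\qquad u(0)=\theta,\qquad u(a)=0,\\
\theta\leq u\leq M\ \text{ on }[-a,0],\qquad 0\leq u\leq\theta\ \text{ on }[0,a].
\end{cases}
\end{equation}
\end{prop}

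\noindent{\bf Proof.} \emph{Step 1: a truncated problem.} For $v\in C([-a,a])$, let $\bar v(x)$ be the projection of $v(x)$ onto $[\theta,M]$ if $-a\leq x<0$, and onto $[0,\theta]$ if $0\leq x\leq a$. Extend $\bar v$ by $1$ on the left and by $0$ on the right. On $[-a,a]$, the function
$$
F[v]:=\bar v(\bar v-\theta)(1-\phi*\bar v)
$$
satisfies $-M^3\leq F[v]\leq M^2$, and $v\mapsto F[v]$ is continuous for the uniform norm. Let $u_{c,v}\in W^{2,\infty}(-a,a)$ be the solution of the linear problem
$$
-u''-cu'=F[v],\qquad u(-a)=1,\quad u(a)=0.
$$
By Green's formula, $u_{c,v}$ depends continuously on $(c,v)$, and it is bounded in $C^1([-a,a])$ uniformly in $v$ when $c$ is bounded. For $c\neq0$, comparison with
$$
\frac{e^{-cx}-e^{-ca}}{e^{ca}-e^{-ca}}\pm M^3\Big(\frac a{|c|}-\frac xc\Big)
\qquad\text{ gives }\qquad
\Big|u_{c,v}(0)-\frac1{1+e^{ca}}\Big|\leq\frac{aM^3}{|c|}.
$$
We can therefore fix $C=C(a)>0$ such that $u_{C,v}(0)<\theta<u_{-C,v}(0)$ for all $v$. Let $\Pi$ be the projection of $\R$ onto $[-C,C]$. By Schauder's theorem, the map
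$$
(c,v)\mapsto\big(\Pi(c+u_{c,v}(0)-\theta),\,u_{c,v}\big)
$$
has a fixed point $(c,u)$ in $[-C,C]\times C([-a,a])$. The inequality $u(0)>\theta$ would force $c=C$, and $u(0)<\theta$ would force $c=-C$. Both contradict the choice of $C$, so $u(0)=\theta$. In particular $\bar u$ is continuous and $u\in C^2([-a,a])$.

\medskip

\noindent\emph{Step 2: the truncation is inactive.} Consider a connected component of one of the sets
$$
\{u<\theta\}\cap(-a,0),\qquad\{u>\theta\}\cap(0,a),\qquad\{u<0\}\cap(0,a).
$$
On it $F[u]=0$, that is $u''+cu'=0$, and $u$ takes the same value ($\theta$ or $0$) at both endpoints. Then $u$ equals this value throughout, which is absurd. The three sets are thus empty.

It remains to prove that $u\leq M$. If not, $u$ has a maximum larger than $M$ at some $x_0\in(-a,0)$. There $F[u]=-u''\geq0$, so $\phi*\bar u(x_0)\leq1$. Choose $s=\pm1$ with $sc=|c|$. The function $y(t):=u(x_0+st)$ satisfies $y''+|c|y'\geq-M^2$ and $y'(0)=0$, whence $y'(t)\geq-M^2t$. As long as $x_0+st\in[-a,0]$ and $0\leq t\leq r$, we get
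$$
y(t)\geq M-\tfrac12M^2t^2\geq\tfrac12M.
$$
Since $M/2$ exceeds $u(-a)$ and $u(0)$, this holds for all $t\in[0,r]$. By \eqref{noyau},
$$
\phi*\bar u(x_0)\geq\frac M2\int_0^r\phi(-st)\,dt>Mr^2=1,
$$
a contradiction. Hence $\bar u=u$ and \eqref{box} holds. \fdem

\section{Non triviality of the limit $U$}\label{s:nontrivial}

Put $\delta:=\frac13\min(\theta,1-\theta)$, fix $R>0$ such that $M\int_{|y|>R}\phi\leq\delta$, and let $\Lambda:=\delta^{-1}e^{RM^2/\delta}>1$. These constants depend only on $\theta$ and $\phi$. Any solution of \eqref{box} satisfies
\begin{equation}\label{conv}
u\leq\theta+\delta\ \text{ on }[x-R,x+R]\quad\Longrightarrow\quad\phi*u(x)\leq\theta+2\delta\leq1-\delta.
\end{equation}

The next lemma says that, in the direction in which the drift acts as a friction, $u$ cannot leave $\theta$ without a definite initial push.

\begin{lem}[The cost of leaving $\theta$]\label{lem:key}
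Let $(c,u)$ solve \eqref{box}. Let $x_0\neq x_1$ lie both in $[-a,0]$ or both in $[0,a]$, with $c(x_1-x_0)\geq0$. Then
$$
\min\big(\delta,|u(x_1)-\theta|\big)\leq\Lambda\big(|u(x_0)-\theta|+|u'(x_0)|\big).
$$
\end{lem}

\noindent{\bf Proof.} Let $s$ be the sign of $x_1-x_0$, so that $sc=|c|$. For $0\leq t\leq|x_1-x_0|$, set
$$
z(t):=|u(x_0+st)-\theta|,\qquad q(t):=\big[u(1-\phi*u)\big](x_0+st).
$$
Since $u-\theta$ does not change sign between $x_0$ and $x_1$, the function $z$ is $C^2$ and
$$
z''+|c|z'+qz=0.
$$
Let $T$ be the first time at which $z\geq\delta$, or $T:=|x_1-x_0|$ if there is none. Then $z(T)\geq\min(\delta,|u(x_1)-\theta|)$. For $R\leq t\leq T-R$, \eqref{conv} gives $q(t)\geq(\theta-\delta)\delta\geq\delta^2$. For the other values of $t$ we have $\delta^2-q\leq\delta^2+M(M-1)\leq M^2$. Writing $b_+:=\max(b,0)$, we obtain
$$
\int_0^T(\delta^2-q)_+\,dt\leq2RM^2.
$$
Now consider the $C^1$ function $E:=\delta^2z^2+(z')_+^2$. As $z\geq0$,
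$$
E'=2\delta^2zz'-2|c|(z')_+^2-2qz(z')_+\leq2(\delta^2-q)\,z\,(z')_+\leq\delta^{-1}(\delta^2-q)_+\,E.
$$
Hence $\delta^2z(T)^2\leq E(T)\leq e^{2RM^2/\delta}E(0)$, and so $z(T)\leq\Lambda(z(0)+|z'(0)|)$. \fdem

\begin{prop}[Bounds on the slope and on the speed]\label{prop:speed}
If $a\geq a_0:=2\Lambda/\delta$, any solution of \eqref{box} satisfies
$$
|u'(0)|\geq\frac\delta\Lambda\qquad\text{ and }\qquad|c|\leq\frac{2\Lambda M^3}\delta.
$$
\end{prop}

\noindent{\bf Proof.} The first bound is Lemma \ref{lem:key} with $x_0=0$ and $x_1=\pm a$, the sign being such that $cx_1\geq0$. Next, assume $c\neq0$. The mean value theorem, on $[-a,0]$ or on $[0,a]$, provides $y$ with $cy<0$ and $|u'(y)|\leq1/a$. Integrating $|(e^{cx}u')'|\leq M^3e^{cx}$ between $y$ and $0$, we find
$$
\frac\delta\Lambda\leq|u'(0)|\leq\frac1a+\frac{M^3}{|c|},
$$
and the second bound follows. \fdem

\medskip

\noindent{\bf Passing to the whole line.} Let $a\geq a_0$. Each unit subinterval of $[-a,a]$ contains a point where $|u'|\leq M$. Integrating the equation from that point gives $|u'|\leq M+|c|M+M^3$. Thus $c$, $u$, $u'$ and $u''$ are bounded independently of $a$. Along some sequence $a\to\infty$, we have $c\to c^*$ and $u\to U$ in $C^1_{loc}(\R)$, and $\phi*u\to\phi*U$ by dominated convergence. The limit $U$ is a $C^2$ solution of \eqref{tw}, with $U'$ bounded and
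$$
\theta\leq U\leq M\ \text{ on }(-\infty,0],\qquad0\leq U\leq\theta\ \text{ on }[0,\infty),\qquad U'(0)\neq0.
$$
By \eqref{tw}, each of $U$ and $U-\theta$ solves a homogeneous linear second order equation with continuous coefficients. Neither vanishes identically, so neither has a double zero. Therefore
\begin{equation}\label{strict}
U>\theta\ \text{ on }(-\infty,0),\qquad0<U<\theta\ \text{ on }(0,\infty).
\end{equation}

\section{Behavior of $U$ at $\pm\infty$}\label{s:infini}

The following proposition completes the proof of Theorem \ref{th:tw}.

\begin{prop}[The two tails]
The function $U$ satisfies \eqref{limites}, with $\bar x:=R$ and $\ep:=\Lambda^{-1}\min(\delta,U(-1)-\theta)\in(0,1)$.
\end{prop}

\noindent{\bf Proof.} Let $(c,u)$ solve \eqref{box}, with $a>\max(1,R)$.

\medskip

\noindent\emph{Step 1: on the left.} At both endpoints of $[-a,-1]$ we have $u-\theta\geq m:=\min(\delta,u(-1)-\theta)$. If the minimum of $u$ over this interval is attained at an interior point $x_0$, then $u'(x_0)=0$. Lemma \ref{lem:key}, with $x_1$ an endpoint such that $c(x_1-x_0)\geq0$, then gives $u(x_0)-\theta\geq m/\Lambda$. In all cases $u\geq\theta+m/\Lambda$ on $[-a,-1]$. In the limit, $U\geq\theta+\ep$ on $(-\infty,-1]$, and $\ep>0$ by \eqref{strict}.

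\medskip

\noindent\emph{Step 2: on the right.} On $[R,a]$, \eqref{conv} shows that $\phi*u\leq1-\delta$, so that
$$
(e^{cx}u')'=e^{cx}u(\theta-u)(1-\phi*u)\geq0.
$$
Since $u'(a)\leq0$, we get $u'\leq0$ on $[R,a]$. In the limit, $U'\leq0$ and $\phi*U\leq1-\delta$ on $[R,\infty)$. By \eqref{strict}, $e^{c^*x}U'$ is strictly increasing there, so in fact $U'<0$. Hence $U$ has a limit $\ell\in[0,\theta)$ at $+\infty$, and
$$
(U'+c^*U)'\to\ell(\theta-\ell)(1-\ell)\quad\text{ as }x\to+\infty.
$$
As $U'+c^*U$ is bounded, this forces $\ell=0$. \fdem

\section{A kernel supported away from the origin}\label{s:shift}

This section only serves to justify our reading of the assumption $\phi(0)>0$. The kernel below is bounded, and it can be given a positive value at the point $0$ without changing the equation.

\begin{prop}[Non existence]\label{prop:shift}
Let $\theta=1/32$ and $\phi=\mathbf 1_{[-101,-100]}$. Then no speed $c^*$ and positive $U\in C^2(\R)$ satisfy \eqref{tw} and \eqref{limites}.
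\end{prop}

\noindent{\bf Proof.} Suppose that $(c,U)$ is such a wave. If $U<1/2$ everywhere, then $(U'+cU)'$ is at most a negative constant near $-\infty$, which is impossible for bounded $U$. After a translation we may thus assume that $U(0)=1/2$ and $U<1/2$ on $(0,\infty)$. Then $\rho:=1-\phi*U\in[1/2,1]$ on $[-100,\infty)$, and $p:=-U'/U$ solves
$$
p'=p^2-cp+\rho(U-\theta).
$$

We claim that there are no $x_0\geq-90$ and $s=\pm1$ with $U(x_0)\geq1/2$, $sc\leq0$ and $sp(x_0)\geq0$. Otherwise $P(t):=sp(x_0+st)$ satisfies $P'\geq P^2+\rho(U-\theta)$ on $[0,10]$ as long as $P\geq0$. While $t\leq2$ and $0\leq P\leq1/4$, we have $U\geq\frac12e^{-1/2}>0.3$ and so $P'>1/8$. Hence $P\geq1/4$ at some time $t<2$. From then on $P'\geq P^2-\theta\geq P^2/2$, so $P$ blows up before $t=10$, which is absurd.

Since $p(0)\geq0$, the claim with $s=1$ gives $c>0$. The claim with $s=-1$ then gives $U'<0$ and $U\geq1/2$ on $[-90,0]$. For $x\in[-89,0]$, integrating the equation over $[x-1,x]$ yields
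$$
-U'(x)\geq\int_0^1e^{-ct}\big[\rho U(U-\theta)\big](x-t)\,dt\geq\frac{U(x)^2}{4(1+c)}.
$$
Integrating $(1/U)'$ over $[-89,-1]$, we obtain $1/2\leq U(-1)\leq(1+c)/22$. Therefore $c\geq10$, and $U\leq c$ on $[-1,\infty)$.

On $[-1,\infty)$, it follows that $p'\leq c-c^2/4<0$ wherever $p=c/2$. So once $p\leq c/2$, this inequality persists. But for large $x$ the function $U'+cU$ is increasing, and its limit must be $0$ because $U\to0$. Thus $p>c$ for large $x$, and consequently $p>c/2$ on all of $[-1,\infty)$. This gives $U(-1)\geq\frac12e^{c/2}>c$, a contradiction. \fdem

\end{document}
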